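\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large Design-Based Inference in Stratified Experiments\\ without a Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies design-based inference on the average treatment effect when units are grouped into small strata, possibly of size one, and the assignments of different strata are dependent. Rerandomization, minimization, local search and the Gram--Schmidt walk all have this form. The usual route to a confidence interval is to derive the limiting distribution of the estimator for the design at hand, and for many designs that distribution is unknown. We show that this step can be omitted. Our main result states that rerunning the design on inverse-probability-weighted outcomes reproduces the true distribution of the estimator, whatever its shape, convolved with a normal distribution. The variance of this normal distribution can be estimated up to one nonnegative term, which is exactly the bias of graph-Laplacian variance estimators under independent strata. Inverting the convolution gives a confidence interval whose asymptotic coverage holds uniformly over finite populations with bounded fourth moments. When the estimator happens to be asymptotically normal, the interval is asymptotically no longer than the Wald interval with the graph-Laplacian bias. When it is not, the Wald interval and the Fisher randomization test can both fail, and we exhibit populations at which our critical value cannot be reduced. The results cover every sequential design with overlap under which the estimator is uniformly consistent, rerandomization with an arbitrary acceptance rule whose acceptance probability does not vanish too quickly, and the Gram--Schmidt walk with any $o(n)$ covariates. Any other design under which the estimator is uniformly consistent is covered once a small fraction of the strata is redrawn.
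\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies confidence intervals for the average treatment effect in a design-based framework, in which potential outcomes are fixed and only the assignment is random. Units are divided into $m$ strata of a fixed size. The strata may be matched pairs, larger groups, or single units. When strata are randomized independently, the difference-in-means estimator is asymptotically normal and the remaining problem is to bound its variance. \cite{bai2026graph} solve that problem with graph-Laplacian variance estimators, whose upward bias is a weighted sum of squared differences between stratum-level treatment effects. Small strata can balance only a few covariates, however \citep{cytrynbaum2026limits}. Experimenters who want more balance make the assignments of different strata depend on one another, and we ask how to do inference in that case.

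The standard answer is to prove a new limit theorem for each design. We begin, as motivation, by showing that neither of the two obvious shortcuts works. There are rerandomized matched-pair designs under which the nominal $95\%$ Wald interval covers with probability below $75\%$, although it uses the true variance. There are others under which the Fisher randomization test rejects a true hypothesis of zero average effect at nearly twice its nominal level.

Our main result is a convolution theorem that needs no information about the limiting distribution. Impute the unobserved outcomes by inverse probability weighting, rerun the design on the imputed population, and record the distribution $\hat G$ of the estimation error. Let $F_m$ be the true distribution of the estimation error. We show that
\[
\hat G \;\approx\; F_m * N(0,\hat r + b_m)~,
\]
with an explicit finite-sample error bound. Here $\hat r$ is a simple statistic, and $b_m \ge 0$ is the normalized bias that the graph-Laplacian estimator would have if the strata were independent. The bias identity of \cite{bai2026graph} is therefore the second-moment version of a statement about entire distributions, and that statement survives dependence across strata. The distribution $F_m$ need not be normal, symmetric or unimodal, and it need not converge.

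We use this result to construct a confidence interval. The critical value is the largest quantile among the distributions that could have produced $\hat G$ by normal convolution. Its asymptotic coverage is at least nominal, uniformly over populations with bounded fourth moments, under arbitrary treatment effect heterogeneity. If $F_m$ converges to $N(0,\sigma^2)$ and $b_m$ to $b$, the critical value is asymptotically at most $z_{1-\alpha/2}\sqrt{\sigma^2+b}$. Nothing is then lost, to first order, by not knowing that a central limit theorem holds. For limits that are not normal, we give a lower bound showing that maximizing over deconvolutions cannot be avoided.

The design must satisfy two conditions. The first bounds the largest eigenvalue of the second-moment matrix of the assignments. The second asks that the design agree, on all but a vanishing fraction of strata, with some sequential design whose assignment probabilities are known and bounded away from zero. We verify the second condition for biased-coin and minimization rules with an arbitrary arrival sequence, and there the first reduces to uniform consistency of the estimator. We verify both conditions for rerandomization, local search and the Gram--Schmidt walk, with no regularity assumptions on the covariates.

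Variance estimation with independent small strata is studied by \cite{imai2008variance}, \cite{fogarty2018mitigating}, \cite{pashley2021insights} and \cite{bai2026graph}. Conservative variance estimators for general designs are developed by \cite{aronow2017estimating}, \cite{harshaw2021optimized}, \cite{chattopadhyay2026neymanian}, \cite{klosin2026simple} and \cite{park2026neyman}. A variance estimator yields an interval only when combined with a limit theorem, or with a tail inequality that gives a larger critical value than the normal one. Design-based limit theorems are available for particular rerandomization criteria \citep{li2018asymptotic,wang2022rerandomization}, for some biased coins \citep{smythe1983significance}, and for the Gram--Schmidt walk under restrictions on the covariates \citep{harshaw2024balancing,chatterjee2023central}. Covariate-adaptive sequential designs have mostly been analyzed under i.i.d.\ sampling \citep{bugni2018inference,ye2022inference}. The causal bootstrap of \cite{imbens2021causal} and the randomization tests of \cite{wu2021randomization} and \cite{cohen2022gaussian} also rerun the design on an imputed population, but they are justified by a central limit theorem for the design; see \cite{sudijono2026validity} for recent work on Fisher tests under the weak null. To our knowledge, no earlier method attains the normal critical value for a general class of designs without assuming or proving such a theorem.

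Several ingredients are borrowed. \cite{chattopadhyay2026neymanian} use imputation to estimate the variance under general designs. \cite{li2018asymptotic} observe, for Mahalanobis rerandomization, that conservativeness takes the form of an added normal component. The passage from near-orthogonality to a normal conditional distribution goes back to \cite{hoeffding1952large}, \cite{sudakov1978typical} and \cite{diaconis1984asymptotics}. Maximizing over a confidence set for a nuisance parameter follows \cite{berger1994p}, and deconvolution with an unknown normal variance is studied by \cite{matias2002semiparametric}.

Section \ref{sec:setup} introduces the notation and the conditions on the design. Section \ref{sec:main} gives the motivating examples and the convolution theorem. Section \ref{sec:ci} constructs the interval and analyzes its coverage and length. Section \ref{sec:designs} verifies the conditions for specific designs, and Section \ref{sec:rec} discusses practice and limitations. Proofs are in the appendix.

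\section{Setup and Notation}\label{sec:setup}

There are $n=mk$ units with nonrandom potential outcomes $Y_i(1)$ and $Y_i(0)$. They are divided in advance into $m\ge2$ strata of fixed size $k$. The assignment of stratum $j$ is a random element $Z_j$ of a fixed finite set $\mathcal Z$, which carries a reference distribution $\pi=(\pi_z: z\in\mathcal Z)$ with $\pi_z>0$. Let $x_j(z)$ be the estimate that stratum $j$ would produce under assignment $z$. There are two cases.
\begin{enumerate}[(i)]
\item If $k\ge2$, then $\mathcal Z$ lists the ways of treating $\ell$ of the $k$ units, $\pi$ is uniform, and $x_j(z)$ is the within-stratum difference in means. The design is finely stratified if $\min\{\ell,k-\ell\}=1$.
\item If $k=1$, then $\mathcal Z=\{0,1\}$, $\pi_1=\eta\in(0,1)$, $x_j(1)=Y_j(1)/\eta$ and $x_j(0)=-Y_j(0)/(1-\eta)$.
\end{enumerate}
In both cases $\Delta_j:=\sum_z\pi_zx_j(z)$ is the average treatment effect in stratum $j$, and $\hat\Delta_j:=x_j(Z_j)$ is observed. The parameter and its estimator are
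\[
\Delta:=\frac1m\sum_{j=1}^m\Delta_j~,\qquad \hat\Delta:=\frac1m\sum_{j=1}^m\hat\Delta_j~.
\]
The estimator is the difference in means in case (i), and also in case (ii) when exactly $n\eta$ units are treated. We write $F_m$ for the distribution of $\sqrt m(\hat\Delta-\Delta)$. The only restriction on outcomes is that the population belong to
\[
\mathcal P_m(M):=\Big\{\text{populations with }\ \frac1m\sum_{j=1}^m\max_{z\in\mathcal Z}x_j(z)^4\le M\Big\}
\]
for some $M<\infty$ that does not depend on $m$. This holds if the potential outcomes have bounded average fourth moments.

The \emph{design} is the distribution of $Z=(Z_1,\dots,Z_m)$. It may depend in any way on baseline covariates, but not on outcomes, and the analyst can simulate from it. We call $\pi^{\otimes m}$ the \emph{independent design}. Let $U_j\in\mathbb R^{\mathcal Z}$ have entries $U_j(z)=I\{Z_j=z\}-\pi_z$, and stack these vectors into $U$. Then
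\begin{equation}\label{eq:error}
\sqrt m(\hat\Delta-\Delta)=\frac1{\sqrt m}\sum_{j=1}^m\langle U_j,x_j\rangle~.
\end{equation}
We do not require $E[U]=0$, so any bias of $\hat\Delta$ is part of $F_m$. The first quantity that describes the design is
\[
\Lambda_m:=\max\{1,\|E[UU']\|\}~,
\]
where $\|\cdot\|$ is the operator norm. The independent design has $\Lambda_m=1$, and $\Lambda_m\le2m$ always. The second quantity is defined through the following assumption.

\begin{assumption}\label{ass:design}
The experimenter records probability vectors $p_1,\dots,p_m$ on $\mathcal Z$, which may be random. On a possibly enlarged probability space, there are $\sigma$-fields $\mathcal G_0\subseteq\dots\subseteq\mathcal G_m$ and random elements $Z_1^0,\dots,Z_m^0$ of $\mathcal Z$ such that $p_j$ is $\mathcal G_{j-1}$-measurable, $Z_j^0$ is $\mathcal G_j$-measurable, and
\[
P\{Z_j^0=z\mid\mathcal G_{j-1}\}=p_j(z)\ge\underline p\qquad\text{for all } j \text{ and } z~.
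\]
The constant $\underline p>0$ does not depend on $m$, and the joint distribution of these objects and $Z$ does not depend on the outcomes.
\end{assumption}

Our bounds are expressed in terms of
\begin{equation}\label{eq:rho}
d_m:=\frac1m\sum_{j=1}^mP\{Z_j\ne Z_j^0\}\qquad\text{and}\qquad\rho_m:=(\Lambda_m/m)^{1/8}+\Lambda_m^{1/2}d_m^{1/4}~.
\end{equation}
The substantive requirement is that $\rho_m\to0$. The comparison sequence $Z^0$ appears only in proofs and need not be observed. For a sequential design, one takes $Z^0=Z$ and lets $p_j$ be the probabilities actually used, so that $d_m=0$. For a design such as rerandomization, one takes $p_j=\pi$ and lets $Z^0$ be a draw from the independent design that is coupled with $Z$. A small $d_m$ does not make $F_m$ close to its counterpart under the independent design. Changing a multiple of $\sqrt m$ assignments is enough to reshape $F_m$ completely.

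\begin{remark}\label{rem:lambda}
The condition $\Lambda_m=o(m)$ is a consistency requirement. With $\lambda=\|E[UU']\|$,
\[
\lambda^2/m^2\le\sup_{\max_{j,z}|x_j(z)|\le1}E[(\hat\Delta-\Delta)^2]\le|\mathcal Z|\lambda/m~.
\]
The upper bound follows from \eqref{eq:error}. For the lower bound, a unit top eigenvector $u$ of $E[UU']$ has entries of size at most $\lambda^{-1/2}$ by the Cauchy--Schwarz inequality, and we take $x=\lambda^{1/2}u$. If $k=1$ or the design is finely stratified, every such array $x$ arises from bounded potential outcomes. In these cases $\Lambda_m=o(m)$ if and only if $\hat\Delta$ is mean-square consistent uniformly over bounded populations.
\end{remark}

For a distribution $F$ on $\mathbb R$, let $\varphi_F$ be its characteristic function. Fix $\alpha\in(0,1/2)$ and define
\[
q(F):=\inf\{c\ge0:F[-c,c]\ge1-\alpha\}~,\qquad q^+(F):=\inf\{c\ge0:F[-c,c]>1-\alpha\}~.
\]
We write $N_s$ for the $N(0,s)$ distribution, with $N_0$ the point mass at zero, $*$ for convolution, and $\Rightarrow$ for weak convergence. With $\phi$ the standard normal density, we measure the distance between distributions by
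\[
\dist(G,H):=\int|\varphi_G(t)-\varphi_H(t)|\,\phi(t)\,dt~.
\]

\section{A Convolution Theorem for Randomization Distributions}\label{sec:main}

\subsection{Motivating Result}\label{sec:motivation}

Two procedures are natural when the limit of $F_m$ is unknown. One is the Wald interval. The other is the Fisher test, which rejects when $|\hat\Delta|$ exceeds the $1-\alpha$ quantile of its randomization distribution under the hypothesis of no effect for any unit. Neither is justified by the conditions of Section \ref{sec:setup}.

\begin{proposition}\label{prop:fail}
In each part below there are rerandomized matched-pair designs with $\rho_m\to0$, and uniformly bounded populations with $\Delta=0$, such that the statement holds as $m\to\infty$ through even values.
\begin{enumerate}[\rm (a)]
\item For any given $0<\gamma<\min\{1,z_{1-\alpha/2}^{-2}\}$, the interval $\hat\Delta\pm z_{1-\alpha/2}\var[\hat\Delta]^{1/2}$ misses $\Delta$ with probability at least $\gamma-o(1)$.
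\item For any given $0<\gamma<2\alpha$, the Fisher test rejects with probability at least $\gamma-o(1)$.
\end{enumerate}
\end{proposition}

For $\alpha=0.05$, part (a) permits a failure rate of $0.26$. The acceptance rules in the proof are artificial. They show that a method for this class of designs must learn the shape of $F_m$, and that the Fisher distribution does not reveal it without correction.

\subsection{The Imputed Randomization Distribution}\label{sec:imputed}

Impute the vector $x_j$ by
\[
\hat x_j(z):=\frac{I\{Z_j=z\}}{p_j(z)}\,\hat\Delta_j~.
\]
Let $Z^*$ be a new draw from the design, independent of everything else, and let $U^*$ be the corresponding version of $U$. The analogue of \eqref{eq:error} in the imputed population is
\begin{equation}\label{eq:T}
T^*:=\frac1{\sqrt m}\sum_{j=1}^m\langle U_j^*,\hat x_j\rangle=\frac1{\sqrt m}\sum_{j=1}^m\frac{\hat\Delta_j}{p_j(Z_j)}\big(I\{Z_j^*=Z_j\}-\pi_{Z_j}\big)~.
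\end{equation}
We write $\hat G$ for the conditional distribution of $T^*$ given the data. It can be computed by rerunning the design. For matched pairs with $p_j=\pi$, the $j$th summand is $\pm\hat\Delta_j$, and $\hat G$ is the Fisher distribution of $\sqrt m\hat\Delta$.

Imputation adds noise, and we measure its size with a graph-Laplacian estimator. Following \cite{bai2026graph}, let $\omega=(\omega_{jj'})$ be a \emph{degree-calibrated graph} on the strata: a nonrandom symmetric matrix with nonnegative entries, zero diagonal and unit row sums. With $W_j:=\pi_{Z_j}/p_j(Z_j)$, define
\begin{align}
\hat\sigma^2&:=\frac1m\sum_{j}W_j\hat\Delta_j^2-\frac1m\sum_{j\ne j'}\omega_{jj'}W_jW_{j'}\hat\Delta_j\hat\Delta_{j'}~,\label{eq:sigma}\\
\hat r&:=\frac1m\sum_j\frac{1-\pi_{Z_j}}{\pi_{Z_j}}W_j^2\hat\Delta_j^2-\hat\sigma^2~,\label{eq:r}\\
b_m&:=\frac1m\sum_{j<j'}\omega_{jj'}(\Delta_j-\Delta_{j'})^2~.\label{eq:b}
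\end{align}
Under the independent design with $p_j=\pi$, the statistic $\hat\sigma^2/m$ is the graph-Laplacian estimator of $\var[\hat\Delta]$, and $b_m/m$ is its bias \citep[Theorem 3.2]{bai2026graph}. The first term of $\hat r$ is the variance that $T^*$ would have if $Z^*$ were drawn from the independent design. Thus $\hat r$ measures the imputation noise under a design for which variance estimation is understood.

The quantity $b_m$ vanishes when the stratum effects are equal, and it is small when the graph joins strata with similar effects. For $k=1$ and the complete graph, it is the finite-population variance of the unit-level effects, which is Neyman's classical bias term.

\subsection{Main Result}\label{sec:theorem}

We write $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$.

\begin{theorem}\label{thm:conv}
Suppose Assumption \ref{ass:design} holds and $\omega$ is degree-calibrated. There is a constant $C$, depending only on $M$, $\underline p$ and $\pi$, such that the following hold for every $m$ and every population in $\mathcal P_m(M)$.
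\begin{enumerate}[\rm (a)]
\item For every $t\in\mathbb R$,
\[
E\Big|\varphi_{\hat G}(t)-\varphi_{F_m}(t)\,e^{-(\hat r+b_m)^+t^2/2}\Big|\le C(|t|+|t|^3)\rho_m~.
\]
Consequently, $E\big[\dist\big(\hat G,\,F_m*N_{(\hat r+b_m)^+}\big)\big]\le C\rho_m$.
\item $E[(\hat r+b_m)^-]\le C\rho_m$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:conv} says that a single experiment determines $F_m$ up to convolution with $N_{b_m}$. To see why, write $T^*$ as the sum of $m^{-1/2}\sum_j\langle U_j^*,x_j\rangle$, which has distribution $F_m$, and the noise $m^{-1/2}\sum_j\langle U_j^*,\hat x_j-x_j\rangle$. We cannot apply a central limit theorem to the noise as a function of $Z^*$, because nothing is known about the design. As a function of the \emph{original} assignment, however, the noise is nearly a martingale. Its quadratic variation barely depends on $Z^*$. Moreover, two independent draws of $U^*$ are nearly orthogonal when $\Lambda_m=o(m)$, so they produce nearly independent noise. For a typical realized $Z$, the noise therefore acts as a normal variable independent of the first term. The quadratic variation may remain random in the limit, which is harmless because $\hat r$ tracks its realized value.

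The theorem also shows that the failure in Proposition \ref{prop:fail}(b) is the worst possible when the limit is continuous.

\begin{corollary}\label{cor:fisher}
Suppose $\pi$ is uniform on two points, Assumption \ref{ass:design} holds with $p_j=\pi$, and $\rho_m\to0$. Consider populations in $\mathcal P_m(M)$ with $\Delta=0$ and $F_m\Rightarrow F$, where $F$ has no atoms. The limiting rejection probability of the Fisher test is at most $2\alpha$. It is at most $\alpha$ if $F$ is symmetric and unimodal.
\end{corollary}

\section{Confidence Intervals}\label{sec:ci}

Theorem \ref{thm:conv} provides a confidence set for $F_m$. For a tolerance $\epsilon_m>0$, let
\[
\mathcal C_m:=\big\{F:\ \dist(\hat G,F*N_u)<\epsilon_m\ \text{ for some }u\ge\hat r^+\big\}~.
\]
Define $\hat c_m:=\sup\{q(F):F\in\mathcal C_m\}$, with $\hat c_m=\infty$ if $\mathcal C_m$ is empty. The proposed interval is
\begin{equation}\label{eq:ci}
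\big[\hat\Delta-\hat c_m/\sqrt m,\ \hat\Delta+\hat c_m/\sqrt m\big]~.
\end{equation}

\begin{theorem}\label{thm:valid}
Under the conditions of Theorem \ref{thm:conv},
\[
\inf_{\mathcal P_m(M)}P\big\{\sqrt m\,|\hat\Delta-\Delta|\le\hat c_m\big\}\ge1-\alpha-C\rho_m/\epsilon_m~.
\]
\end{theorem}

The theorem involves no limiting distribution and no lower bound on the variance. To describe the length of the interval, define for any distribution $H$
\[
c^*(H):=\sup\{q^+(F'):\ F'*N_s=H\text{ for some }s\ge0\}~.
\]
This is the largest critical value among the normal deconvolutions of $H$. It is finite by Lemma \ref{lem:basic}(a).

\begin{theorem}\label{thm:length}
Suppose the conditions of Theorem \ref{thm:conv} hold, $\epsilon_m\to0$ and $\rho_m/\epsilon_m\to0$. Consider populations in $\mathcal P_m(M)$ with $F_m\Rightarrow F$ and $b_m\to b$. Then
\[
P\{\hat c_m\le c\}\to1\qquad\text{for every }c>c^*(F*N_b)~.
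\]
Furthermore:
\begin{enumerate}[\rm (a)]
\item If $F=N_{\sigma^2}$, then $c^*(F*N_b)=z_{1-\alpha/2}\sqrt{\sigma^2+b}$.
\item If $F=F_0*N_{\sigma^2}$, where $F_0$ is symmetric and unimodal with bounded support, then $c^*(F*N_b)=q^+(F*N_b)$.
\end{enumerate}
\end{theorem}

When $\Lambda_m$ is bounded, $F_m$ is tight, so the convergence hypotheses hold along subsequences and the interval has length $O_P(m^{-1/2})$. Under the independent design, part (a) gives the limiting length of the graph-Laplacian Wald interval. Under any other design that happens to have a normal limit, it gives the Wald length with the variance $\sigma^2$ of that design and the same bias $b$. The interval therefore captures whatever precision the design gains. With $b=0$, it is asymptotically no longer than the infeasible interval based on $\sigma^2$. Part (b) covers the limit that \cite{li2018asymptotic} obtain for Mahalanobis rerandomization. The procedure does not need to be told which case applies.

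For other limits, $c^*(F*N_b)$ can exceed the quantile of $F*N_b$. The next result shows that this excess reflects a failure of identification. Let $k\ge2$ and $\ell=1$, and identify $\mathcal Z$ with the $k$ positions in a stratum. Start from populations in $\mathcal P_m(M)$ with $F_m\Rightarrow F$ and $b_m\to0$. Fix $\varsigma>0$, and add $\varsigma\xi_j(z)$ to the treated potential outcome of the unit in position $z$ of stratum $j$. The $\xi_j$ are i.i.d.\ centered normal vectors with unit variances and correlations $-1/(k-1)$. Their entries sum to zero, so the stratum effects are unchanged. Let $\tilde P$ denote probability over both $\xi$ and the assignment, and set
\[
\underline c:=\sup_{0\le u\le\varsigma^2}q(F*N_u)~.
\]

\begin{theorem}\label{thm:lower}
Consider the populations just described.
\begin{enumerate}[\rm (a)]
\item Let $\tilde c_m$ be any statistic with $\liminf_m\inf_{\mathcal P_m(M')}P\{\sqrt m|\hat\Delta-\Delta|\le\tilde c_m\}\ge1-\alpha$ for every $M'$. If $\tilde P\{\tilde c_m\le c\}\to1$, then $c\ge\underline c$.
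\item Suppose the design, graph and tolerance are as in Theorem \ref{thm:length}. Suppose also that $q(F)=q^+(F)$ and that $F$ is not of the form $F'*N_s$ with $s>0$. Then $\tilde P\{\hat c_m\le c\}\to1$ for every $c>\underline c$.
\end{enumerate}
\end{theorem}

At the populations in part (b), no uniformly valid interval centered at $\hat\Delta$ has a smaller limiting length than \eqref{eq:ci}.

\begin{remark}\label{rem:compute}
For fixed $u$ and $c$, minimizing $F[-c,c]$ subject to $\dist(\hat G,F*N_u)\le\epsilon_m$ is a convex problem in $F$. The critical value can thus be approximated by solving convex programs over a grid of values of $u$ and $c$. Replacing $\hat G$ by the empirical distribution of $B$ draws of $T^*$ adds at most $B^{-1/2}$ to the expected distance in Theorem \ref{thm:conv}(a), and so replaces $\rho_m$ by $\rho_m+B^{-1/2}$ in this section.
\end{remark}

\section{Applications to Specific Designs}\label{sec:designs}

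We now bound $\Lambda_m$ and $d_m$. None of the results restricts the covariates that the design uses.

\subsection{Sequential Designs}

\begin{proposition}\label{prop:seq}
Let $Z$ be adapted to a filtration $(\mathcal F_j)$, and let $P_j$ be the conditional distribution of $Z_j$ given $\mathcal F_{j-1}$. Let $p_j$ be recorded, $\mathcal F_{j-1}$-measurable probability vectors with entries at least $\underline p$. Then Assumption \ref{ass:design} holds with
\[
d_m=\frac1{2m}\sum_{j}\sum_zE|P_j(z)-p_j(z)|~.
\]
In particular, if $P_j(z)\ge\underline p$ for all $j$ and $z$, the choice $p_j=P_j$ gives $\rho_m=(\Lambda_m/m)^{1/8}$.
\end{proposition}

The last case includes the biased coin of \cite{efron1971forcing} and the minimization procedure of \cite{pocock1975sequential} when it is implemented with a biased coin. The number of factors and the order of arrival are arbitrary. Together with Remark \ref{rem:lambda}, the proposition gives the following conclusion for $k=1$ and for finely stratified designs. \emph{Under any sequential rule with probabilities bounded away from zero, the interval \eqref{eq:ci} with a suitable tolerance $\epsilon_m\to0$ is uniformly asymptotically valid whenever $\hat\Delta$ is uniformly consistent.}

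\subsection{Rerandomization and Local Search}

\begin{proposition}\label{prop:rerand}
Assumption \ref{ass:design} holds with $p_j=\pi$ in each of the following cases.
\begin{enumerate}[\rm (a)]
\item If the Kullback--Leibler divergence of the design from the independent design is at most $\mathcal K$, then $d_m\le\sqrt{\mathcal K/(2m)}$ and $\Lambda_m\le1+2\mathcal K$.
\item If $Z$ is obtained from a draw of the independent design by changing at most $S$ strata, then $d_m\le S/m$ and $\Lambda_m\le2+4S$.
\end{enumerate}
\end{proposition}

Rerandomization \citep{morgan2012rerandomization} conditions the independent design on an acceptance event, and the divergence $\mathcal K$ is then minus the logarithm of the acceptance probability. Part (a) gives $\rho_m\to0$ for \emph{every} acceptance rule with $\mathcal K=o(m^{1/5})$, and for every rule with $\mathcal K=o(m)$ and $\Lambda_m$ bounded. Fixing the number of treated units when $k=1$ contributes only $O(\log m)$ to $\mathcal K$. Part (b) applies to local search from a random start, in the spirit of \cite{krieger2019nearly}. It gives $\rho_m\to0$ if $S=o(m^{1/3})$, or if $S=o(m)$ and $\Lambda_m$ is bounded.

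\subsection{The Gram--Schmidt Walk}

Let $\mathcal Z=\{-1,1\}$ with $\pi$ uniform, so that $Z_j$ is the treatment of a unit or the orientation of a pair. Let $K$ be a positive semidefinite $m\times m$ matrix with $K_{jj}\le\kappa$. It is typically the Gram matrix of the covariates, of their within-pair differences, or of a kernel.

The design of \cite{harshaw2024balancing} moves a vector $y\in[-1,1]^m$ from the origin to a vertex $Z$. A coordinate is \emph{alive} while $|y_j|<1$. One alive coordinate is the \emph{pivot}, and when it ceases to be alive a new pivot is drawn uniformly from those that remain. At each step, the direction $u$ minimizes $u'(I+K)u$ among vectors that are supported on the alive coordinates and equal one at the pivot. The walk then moves to one of the two endpoints of the segment $\{y+\delta u:\delta\in\mathbb R\}\cap[-1,1]^m$, with probabilities that give the step mean zero. Their robustness parameter equals $1/(1+\kappa)$, and they prove that
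\begin{equation}\label{eq:gsw}
E[ZZ']\preceq(1+\kappa)(I+K)^{-1}~.
\end{equation}

\begin{proposition}\label{prop:gsw}
The Gram--Schmidt walk satisfies Assumption \ref{ass:design} with $p_j=\pi$, $\Lambda_m\le1+\kappa$ and
\[
d_m\le\frac12\Big(\frac{(1+\kappa)\log\det(I+K)}m\Big)^{1/2}~.
\]
\end{proposition}

If $K$ has rank at most $D$, then $\log\det(I+K)\le D\log(1+\kappa m/D)$. Hence $\rho_m\to0$ whenever $\kappa$ is bounded and there are $o(m)$ covariates. Since $\log\det(I+K)\le\kappa m$, we also have $\rho_m\to0$ for every sequence of kernel matrices when $\kappa\to0$.

\subsection{Arbitrary Designs}

A design that meets none of these descriptions can be brought into the class by a small modification.

\begin{proposition}\label{prop:any}
Let $\tilde Z$ follow any design, with corresponding $\tilde\Lambda_m$ and estimator $\tilde\Delta$. Fix $\theta\in(0,1)$. Independently for each stratum, redraw the assignment from $\pi$ with probability $\theta$ and keep $\tilde Z_j$ otherwise. The resulting design satisfies Assumption \ref{ass:design} with $p_j(z)=(1-\theta)I\{z=\tilde Z_j\}+\theta\pi_z$, $d_m=0$ and $\Lambda_m\le\tilde\Lambda_m+1$. For every population in $\mathcal P_m(M)$,
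\[
mE[(\hat\Delta-\Delta)^2]\le mE[(\tilde\Delta-\Delta)^2]+4\theta\sqrt M~.
\]
\end{proposition}

Thus every design with $\tilde\Lambda_m=o(m)$ admits the inference of Section \ref{sec:ci} at an arbitrarily small cost in normalized mean squared error. The algorithm that generates $\tilde Z$ can be treated as a black box.

\section{Recommendations for Empirical Practice}\label{sec:rec}

An experimenter who uses a dependent design should keep the code that generates it and record any assignment probabilities it uses. We recommend approximating $\Lambda_m$ by simulation before the experiment is run. A value comparable to $m$ signals that the estimator can be inconsistent for some populations. The graph can be chosen as in \cite{bai2026graph}, because it enters the length of the interval through the same quantity $b_m$. When the limiting distribution of the estimator is known, the interval based on it is simpler and should be used. When it is not, \eqref{eq:ci} provides a justified alternative, and Corollary \ref{cor:fisher} bounds the error from using the Fisher test under equal allocation.

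The results have limits. The constants are not optimized and grow as $\underline p$ shrinks, and the theory restricts only the rate of $\epsilon_m$. Normal deconvolution is severely ill-posed, so $\hat c_m$ may approach its limit slowly; we have not studied its finite-sample length numerically. Theorem \ref{thm:lower} concerns intervals centered at $\hat\Delta$. Finally, without the modification in Proposition \ref{prop:any}, we do not cover the Gram--Schmidt walk when $\log\det(I+K)$ is proportional to $m$.

\appendix

\section{Proofs of Main Results}

The letter $C$ denotes a constant that depends only on $M$, $\underline p$ and $\pi$ and may change from line to line. We write $E^*$ for expectation over $Z^*$ alone.

\subsection{Proof of Proposition \ref{prop:fail}}

Code the orientation of pair $j$ as $Z_j\in\{-1,1\}$, and let $A=m^{-1/2}\sum_jZ_j$. Draw independent fair signs, and accept them if $|A|\in[0,a]\cup[1,1+a']$. For small $a>0$, choose $a'>0$ so that the standard normal distribution conditioned on this set, which we call $F^a$, gives mass $\gamma$ to $\{|x|\ge1\}$. The acceptance probability has a positive limit, so $\rho_m\to0$ by Proposition \ref{prop:rerand}(a). The distribution of $A$ converges to $F^a$, and $P\{|A|\ge1\}\to\gamma$. As $a\to0$, we have $a'\to0$, and $F^a$ converges to the distribution $F^0$ with mass $1-\gamma$ at $0$ and mass $\gamma/2$ at each of $\pm1$.

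Set all control outcomes to zero, and choose the treated outcomes so that $x_j(z)=z+(-1)^j\varsigma$. For even $m$, we have $\Delta=0$ and $\sqrt m\hat\Delta=A$.

For part (a), take $\varsigma=0$. Since $A$ is bounded and symmetric, $\var[A]\to\int x^2\,dF^a$, and this integral tends to $\gamma$ as $a\to0$. For small $a$, therefore, $z_{1-\alpha/2}\var[A]^{1/2}<1$ for all large $m$. The interval then misses $\Delta$ whenever $|A|\ge1$.

For part (b), note that $(F^0*N_{\varsigma^2})\{|x|\ge1\}\to\gamma/2<\alpha$ as $\varsigma\to0$. Choose $\varsigma>0$, and then $a$, so that $H=F^a*N_{\varsigma^2}$ satisfies $H\{|x|\ge1\}<\alpha$. Then $q^+(H)<1$. By Lemma \ref{lem:pairs}, $\dist(\hat G,H)\to0$ in probability, so $P\{q(\hat G)<1\}\to1$ by Lemma \ref{lem:basic}(c)--(d). On this event the test rejects whenever $|A|\ge1$. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

For $a,a'\in\mathbb R^{\mathcal Z}$, let $\mu(a)=\sum_z\pi_za(z)$, $\mathsf c(a,a')=\mu(aa')-\mu(a)\mu(a')$ and $\mathsf v(a)=\mathsf c(a,a)$, where products are entrywise. Then $\langle U_j^*,a\rangle=a(Z_j^*)-\mu(a)$ and $\|U_j^*\|^2\le2$. We extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors. The definition of $\Lambda_m$ and the Cauchy--Schwarz inequality give
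\begin{equation}\label{eq:bessel}
E^*\Big|\sum_j\langle U_j^*,a_j\rangle\Big|^2\le\Lambda_m\sum_j\|a_j\|^2~,\qquad\sum_j\big\|E^*[fU_j^*]\big\|^2\le\Lambda_m~,
\end{equation}
for complex vectors $a_j$ that do not depend on $Z^*$ and for any complex function $f$ of $Z^*$ with $|f|\le1$.

Let $\bar x_j=\max_z|x_j(z)|$. Define
\[
\hat x_j^0(z)=\frac{I\{Z_j^0=z\}}{p_j(z)}x_j(z)~,\qquad e_j=\hat x_j^0-x_j~,\qquad\bar v=\frac1m\sum_j\mathsf v(e_j)\ge0~.
\]
By Assumption \ref{ass:design}, $e_j$ is $\mathcal G_j$-measurable and $E[e_j\mid\mathcal G_{j-1}]=0$. The norms of $\hat x_j$, $\hat x_j^0$ and $e_j$ are at most $C\bar x_j$. Let $G^0$ be defined like $\hat G$, with $\hat x_j^0$ in place of $\hat x_j$.

\medskip\noindent\emph{Step 1: replacing $Z$ by $Z^0$.} The vectors $\hat x_j$ and $\hat x_j^0$ agree when $Z_j=Z_j^0$. Using $|e^{is}-e^{is'}|\le|s-s'|$, \eqref{eq:bessel} and the Cauchy--Schwarz inequality,
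\begin{equation}\label{eq:step1}
E|\varphi_{\hat G}(t)-\varphi_{G^0}(t)|\le C|t|\Big(\frac{\Lambda_m}m\sum_j\bar x_j^2P\{Z_j\ne Z_j^0\}\Big)^{1/2}\le C|t|\Lambda_m^{1/2}d_m^{1/4}~.
\end{equation}

\medskip\noindent\emph{Step 2: a decorrelation bound.} Fix $t$. Let $A^*=m^{-1/2}\sum_j\langle U_j^*,x_j\rangle$ and $\zeta_j=m^{-1/2}\langle U_j^*,e_j\rangle$, and define
\[
f_j=\exp\{it(A^*+\zeta_1+\dots+\zeta_j)\}~,\qquad\psi_j=E^*[f_j]~,\qquad g_j=E^*[f_{j-1}U_j^*]~.
\]
Then $\psi_0=\varphi_{F_m}(t)$ and $\psi_m=\varphi_{G^0}(t)$. The vector $g_j$ is $\mathcal G_{j-1}$-measurable, and $\|g_j\|^2\le2$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac1m\sum_jE\|g_j\|^2\le C(1+t^2)(\Lambda_m/m)^{1/2}~.
\end{equation}
Let $h=\min\{m,\lceil(\Lambda_mm)^{1/2}\rceil\}$. Divide $\{1,\dots,m\}$ into at most $2m/h$ intervals of length at most $h$. If $j$ lies in an interval $J$ whose first element is $a+1$, then
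\[
\|g_j\|^2\le2\big\|E^*[f_aU_j^*]\big\|^2+4E^*|f_{j-1}-f_a|^2~.
\]
By \eqref{eq:bessel}, the first term sums over $j\in J$ to at most $2\Lambda_m$. Given $Z^*$, the $\zeta_l$ are martingale differences, so
\[
E\,E^*|f_{j-1}-f_a|^2\le t^2\,E\,E^*\Big(\sum_{a<l<j}\zeta_l\Big)^2\le\frac{Ct^2}m\sum_{l\in J}\bar x_l^2~.
\]
Summing over $j$ and over the intervals gives $\Gamma\le4\Lambda_m/h+Ct^2h/m$. Since $1\le\Lambda_m\le2m$, we have $(\Lambda_mm/2)^{1/2}\le h\le2(\Lambda_mm)^{1/2}$, and \eqref{eq:Gamma} follows.

\medskip\noindent\emph{Step 3: a recursion for the characteristic function.} Let $w_j(z)=(e_j(z)-\mu(e_j))^2$, so that $\mu(w_j)=\mathsf v(e_j)$ and $\|w_j\|\le C\bar x_j^2$. Then
\[
m\zeta_j^2=w_j(Z_j^*)=\mathsf v(e_j)+\langle U_j^*,w_j\rangle~.
\]
Insert this into $f_j=f_{j-1}(1+it\zeta_j-t^2\zeta_j^2/2+O(|t\zeta_j|^3))$ and apply $E^*$. This gives
\[
\psi_j=\Big(1-\frac{t^2\mathsf v(e_j)}{2m}\Big)\psi_{j-1}+\frac{it}{\sqrt m}\langle g_j,e_j\rangle-\frac{t^2}{2m}\langle g_j,w_j\rangle+O\big(|t|^3\bar x_j^3m^{-3/2}\big)~.
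\]
Set $a_j=\exp\{-t^2\mathsf v(e_j)/(2m)\}$. Since $|e^{-s}-1+s|\le s^{3/2}$ for $s\ge0$, we obtain
\[
\psi_j=a_j\psi_{j-1}+\chi_j+R_j~,\qquad\chi_j=\frac{it}{\sqrt m}\langle g_j,e_j\rangle~,\qquad|R_j|\le C\Big(\frac{t^2\|g_j\|\bar x_j^2}m+\frac{|t|^3\bar x_j^3}{m^{3/2}}\Big)~.
\]
Iterating the recursion yields
\[
\psi_m-\psi_0e^{-\bar vt^2/2}=\sum_j(\chi_j+R_j)\prod_{l>j}a_l~.
\]
The products are not adapted, but they lie in $[0,1]$ and are nondecreasing in $j$. Summation by parts therefore gives the pathwise bound
\[
\big|\psi_m-\psi_0e^{-\bar vt^2/2}\big|\le2\max_{l\le m}\Big|\sum_{j\le l}\chi_j\Big|+\sum_j|R_j|~.
\]
The $\chi_j$ are martingale differences with respect to $(\mathcal G_j)$. By Doob's inequality, the Cauchy--Schwarz inequality and $\|g_j\|^2\le2$,
\[
E\max_{l\le m}\Big|\sum_{j\le l}\chi_j\Big|\le C|t|\Big(\frac1m\sum_j\bar x_j^2E\|g_j\|^2\Big)^{1/2}\le C|t|\Gamma^{1/4}~.
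\]
Similarly, $E\sum_j|R_j|\le Ct^2\Gamma^{1/2}+C|t|^3m^{-1/2}$. Together with \eqref{eq:Gamma}, these bounds give
\begin{equation}\label{eq:step3}
E\big|\varphi_{G^0}(t)-\varphi_{F_m}(t)e^{-\bar vt^2/2}\big|\le C(|t|+|t|^3)(\Lambda_m/m)^{1/8}~.
\end{equation}

\medskip\noindent\emph{Step 4: estimating $\bar v$.} In the present notation, \eqref{eq:r} reads
\[
\hat r=\frac1m\sum_j\big(\mathsf v(\hat x_j)-\mu(x_j\hat x_j)\big)+\frac1m\sum_{j\ne j'}\omega_{jj'}\mu(\hat x_j)\mu(\hat x_{j'})~.
\]
Let $r^0$ be the same expression with $\hat x_j^0$ in place of $\hat x_j$. Put $\tau_j=\bar x_j^2+\bar x_j\sum_{j'}\omega_{jj'}\bar x_{j'}$. Because $\omega$ is doubly stochastic, Jensen's inequality gives $m^{-1}\sum_j\tau_j^2\le4M$. Hence
\[
E|\hat r-r^0|\le\frac Cm\sum_j\tau_jP\{Z_j\ne Z_j^0\}\le Cd_m^{1/2}~.
\]
Now substitute $\hat x_j^0=x_j+e_j$ into $r^0$. We have $\mu(x_j)=\Delta_j$ and $\mathsf v(x_j)-\mu(x_j^2)=-\Delta_j^2$, and degree calibration gives $mb_m=\sum_j\Delta_j^2-\sum_{j\ne j'}\omega_{jj'}\Delta_j\Delta_{j'}$. Therefore $r^0=\bar v-b_m+m^{-1}\sum_j\nu_j$, where
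\[
\nu_j=2\mathsf c(e_j,x_j)-\mu(x_je_j)+2\mu(e_j)\Big(\sum_{j'}\omega_{jj'}\Delta_{j'}+\sum_{j'<j}\omega_{jj'}\mu(e_{j'})\Big)~.
\]
Each $\nu_j$ is linear in $e_j$ with $\mathcal G_{j-1}$-measurable coefficients, so the $\nu_j$ are martingale differences. They satisfy $|\nu_j|\le C\tau_j$. It follows that
\begin{equation}\label{eq:step4}
E|\hat r+b_m-\bar v|\le C(m^{-1/2}+d_m^{1/2})\le C\rho_m~.
\end{equation}

Since $\bar v\ge0$, both $(\hat r+b_m)^-$ and $|(\hat r+b_m)^+-\bar v|$ are at most $|\hat r+b_m-\bar v|$. Part (b) thus follows from \eqref{eq:step4}. The first claim of part (a) follows from \eqref{eq:step1}, \eqref{eq:step3}, \eqref{eq:step4} and the inequality $|e^{-st^2/2}-e^{-s't^2/2}|\le t^2|s-s'|/2$ for $s,s'\ge0$. Integrating against $\phi$ gives the second. \qed

\subsection{Proof of Corollary \ref{cor:fisher}}

It suffices to consider subsequences along which $m^{-1}\sum_j\Delta_j^2$ converges to some $s$. Let $H=F*N_s$. By Lemma \ref{lem:pairs}, $\dist(\hat G,H)\to0$ in probability. By Lemma \ref{lem:basic}(c)--(d), $P\{q(\hat G)>c\}\to1$ for each $c<q(H)$. The test rejects when $\sqrt m|\hat\Delta|>q(\hat G)$, and $F$ has no atoms, so the limiting rejection probability is at most $F\{|x|>q(H)\}$. Since $H\{|x|>q(H)\}\le\alpha$, the two claims follow from Lemma \ref{lem:basic}(a) and (b). \qed

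\subsection{Proof of Theorem \ref{thm:valid}}

By Theorem \ref{thm:conv}(a) and Markov's inequality, the event $\dist(\hat G,F_m*N_{(\hat r+b_m)^+})<\epsilon_m$ has probability at least $1-C\rho_m/\epsilon_m$. Since $(\hat r+b_m)^+\ge\hat r^+$, we have $F_m\in\mathcal C_m$ on this event, and hence $\hat c_m\ge q(F_m)$. The number $q(F_m)$ is nonrandom, and $P\{\sqrt m|\hat\Delta-\Delta|\le q(F_m)\}\ge1-\alpha$. A union bound completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:length}}

Let $\mathcal E_m$ be the event on which $\dist(\hat G,F_m*N_{(\hat r+b_m)^+})<\epsilon_m$ and $\hat r+b_m\ge-\epsilon_m$. By Theorem \ref{thm:conv}, $P(\mathcal E_m)\to1$. On $\mathcal E_m$ the set $\mathcal C_m$ is nonempty. Fix $c>c^*(F*N_b)$. We show that $\hat c_m\le c$ everywhere on $\mathcal E_m$ for all large $m$.

Suppose not. Along a subsequence there are realizations in $\mathcal E_m$, distributions $F_m'$ and numbers $u_m\ge\hat r^+$ with $q(F_m')>c$ and $\dist(\hat G,F_m'*N_{u_m})<\epsilon_m$. Since $|\hat r|\le C$, we may assume that $\hat r\to r$, and then $r+b\ge0$. The triangle inequality and Lemma \ref{lem:basic}(d) give
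\[
F_m'*N_{u_m}\Rightarrow F*N_{r+b}~.
\]
By Lemma \ref{lem:basic}(e), along a further subsequence $F_m'\Rightarrow F'$ and $u_m\to u\ge r$. Hence $\varphi_{F'}(t)e^{-ut^2/2}=\varphi_F(t)e^{-(r+b)t^2/2}$. Multiplying by $e^{rt^2/2}$ shows that $F'*N_{u-r}=F*N_b$. By Lemma \ref{lem:basic}(c),
\[
\limsup q(F_m')\le q^+(F')\le c^*(F*N_b)<c~,
\]
which is a contradiction.

For parts (a) and (b), write $F*N_b=F_0*N_v$ with $v=\sigma^2+b$, where $F_0=N_0$ in part (a). Suppose $F'*N_s=F_0*N_v$. If $s>v$, then $F_0=F'*N_{s-v}$ has unbounded support, which is impossible. So $s\le v$ and $F'=F_0*N_{v-s}$. This distribution is symmetric and unimodal, and Lemma \ref{lem:basic}(b) gives $q^+(F')\le q^+(F'*N_s)$. The supremum that defines $c^*$ is therefore attained at $s=0$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $A^0$ denote the normalized estimation error in the unperturbed population.

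For part (a), fix $u\in[0,\varsigma^2]$. Replace the perturbation $\varsigma\xi_j(z)$ by $\sqrt u\,\xi_j(z)+\sqrt{\varsigma^2-u}\,\xi_j'$, where the $\xi_j'$ are independent standard normal scalars. One treated outcome is observed in each stratum. The observed perturbations are therefore i.i.d.\ $N(0,\varsigma^2)$ and independent of the assignment, for every $u$. The data have the same distribution as under $\tilde P$, so $\tilde c_m\le c$ with probability tending to one.

The term $\xi_j'$ shifts $\hat\Delta_j$ and $\Delta_j$ equally. The normalized error is thus $A^0+\sqrt{u/m}\sum_j\xi_j(Z_j)$, and its unconditional distribution converges to $F*N_u$. By the law of large numbers, the perturbed population lies in $\mathcal P_m(M')$ with probability tending to one for a suitable $M'$. The coverage condition and the portmanteau theorem now give $(F*N_u)[-c,c]\ge1-\alpha$. Hence $c\ge q(F*N_u)$ for every such $u$.

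For part (b), let $F_m^\xi$ be the distribution of the normalized error given $\xi$. Its characteristic function has mean $E[e^{itA^0}]e^{-\varsigma^2t^2/2}$. Given two independent assignments $Z$ and $Z^*$, the sums $m^{-1/2}\sum_j\xi_j(Z_j)$ and $m^{-1/2}\sum_j\xi_j(Z_j^*)$ are jointly normal with unit variances and correlation
\[
\varrho=\frac k{(k-1)m}\langle U,U^*\rangle~.
\]
We have $E\langle U,U^*\rangle^2=\tr(E[UU']^2)\le2m\Lambda_m$, so $\varrho\to0$ in probability. With $A^{0*}$ the copy of $A^0$ built from $Z^*$,
\[
E|\varphi_{F_m^\xi}(t)|^2=E\big[e^{it(A^0-A^{0*})}e^{-\varsigma^2t^2(1-\varrho)}\big]=\big|E\varphi_{F_m^\xi}(t)\big|^2+o(1)~.
\]
It follows that $\dist(F_m^\xi,H)\to0$ in probability, where $H=F*N_{\varsigma^2}$. Choose sets of values of $\xi$, with probability tending to one, on which this distance tends to zero uniformly and the population lies in $\mathcal P_m(M')$. Theorem \ref{thm:length} applies with $b=0$ to every sequence of populations selected from these sets. Therefore $\tilde P\{\hat c_m\le c\}\to1$ for every $c>c^*(H)$.

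Because $F$ has no normal factor, the normal deconvolutions of $H$ are exactly the distributions $F*N_u$ with $0\le u\le\varsigma^2$. Each has $q^+=q$: by hypothesis if $u=0$, and because its density is positive if $u>0$. Thus $c^*(H)=\underline c$. \qed

\subsection{Proof of Proposition \ref{prop:seq}}

Use auxiliary uniform variables $V_1,\dots,V_m$, independent of each other and of the design, to construct $Z_j^0$ as follows. Set $Z_j^0=Z_j$ with probability $\min\{1,p_j(Z_j)/P_j(Z_j)\}$. Otherwise, draw $Z_j^0$ with probabilities proportional to $(p_j-P_j)^+$. Let $\mathcal G_j$ be generated by $\mathcal F_j$ and $V_1,\dots,V_j$. Given $\mathcal G_{j-1}$, the variable $Z_j$ still has distribution $P_j$. So $Z_j^0$ has distribution $p_j$, and it differs from $Z_j$ with probability $\frac12\sum_z|P_j(z)-p_j(z)|$. \qed

\subsection{Proof of Proposition \ref{prop:rerand}}

In both parts $Z^0$ follows the independent design and $\mathcal G_j=\sigma(Z_1^0,\dots,Z_j^0)$.

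For part (a), the inequality of \cite{marton1986simple} states that a distribution within divergence $\mathcal K$ of a product measure on $m$ coordinates can be coupled with it so that the expected number of differing coordinates is at most $\sqrt{m\mathcal K/2}$. This gives the bound on $d_m$.

Next fix a unit vector $a$ and let $L=\langle U,a\rangle$. Write $E_0$ for expectation under the independent design. There the terms $\langle U_j,a_j\rangle$ are independent and centered, with ranges at most $\sqrt2\|a_j\|$. Hoeffding's lemma gives $E_0e^{tL}\le e^{t^2/4}$. Integrating over a standard normal $t$ yields $E_0e^{L^2/2}\le\sqrt2$. The variational formula for the divergence then gives $E[L^2]/2\le\mathcal K+\log\sqrt2$, so $\Lambda_m\le1+2\mathcal K$.

For part (b), let $Z^0$ be the initial draw and $U^0$ its version of $U$. The bound on $d_m$ is immediate. For a unit vector $a$, we have $E\langle U^0,a\rangle^2\le1$ and $\langle U-U^0,a\rangle^2\le2S$, so $E\langle U,a\rangle^2\le2+4S$. \qed

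\subsection{Proof of Proposition \ref{prop:gsw}}

The bound on $\Lambda_m$ follows from \eqref{eq:gsw}, since $U_j=(Z_j/2,-Z_j/2)'$. Call the consecutive steps that share a pivot a \emph{phase}. Let $y_j^\circ$ be the value of coordinate $j$ when it becomes the pivot, or its final value if it never does.

\emph{The coupling.} When $j$ becomes the pivot, the conditional probability that $Z_j=1$ is $(1+y_j^\circ)/2$, because the walk is a martingale. At the end of that phase, use the construction in the proof of Proposition \ref{prop:seq} to generate a sign $Z_j^0$ that is fair given the history at the start of the phase. It differs from $Z_j$ with conditional probability $|y_j^\circ|/2$. When the walk ends, give a fresh fair sign to each coordinate that was never the pivot. Such a sign differs from $Z_j$ with probability $1/2=|y_j^\circ|/2$. Each sign is fair given the history that determines its index, and that history includes the signs generated earlier. So $Z^0$ is uniform on $\{-1,1\}^m$. Taking $\mathcal G_j=\sigma(Z_1^0,\dots,Z_j^0)$, we obtain Assumption \ref{ass:design} with
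\begin{equation}\label{eq:dgsw}
d_m=\frac1{2m}\sum_jE|y_j^\circ|\le\frac12\Big(\frac1m\sum_jE(y_j^\circ)^2\Big)^{1/2}~.
\end{equation}

\emph{Movement away from the pivot.} Let step $t$ have alive set $\mathcal A_t$, pivot $j_t$, direction $u_t$ and signed length $\delta_t$. There are at most $m$ steps. The value $y_j^\circ$ is the sum of the martingale increments $\delta_tu_t(j)$ over the steps with $j_t\ne j$. Hence
\[
\sum_jE(y_j^\circ)^2=E\sum_t\delta_t^2(\|u_t\|^2-1)\le E\sum_t\delta_t^2(s_t-1)~,\qquad s_t:=u_t'(I+K)u_t~.
\]
Write $\mathsf D(\mathcal A)$ for the determinant of the principal submatrix of $I+K$ indexed by $\mathcal A$, with $\mathsf D(\emptyset)=1$. The minimum $s_t$ is a Schur complement, so
\[
s_t=\mathsf D(\mathcal A_t)/\mathsf D(\mathcal A_t\setminus\{j_t\})\in[1,1+\kappa]~.
\]
The same formula shows that $\mathsf D$ is monotone under inclusion. Within a phase the feasible set of directions shrinks, so $s_t$ is nondecreasing.

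Put $\iota_t=s_t-1$ at the first step of a phase and $\iota_t=s_t-s_{t-1}$ at later steps. Then $\iota_t\ge0$ is known before step $t$ is drawn. Let $Q_t$ be the sum of $\delta_{t'}^2$ over the steps $t'\ge t$ of the same phase. The pivot coordinate is a martingale with increments $\delta_{t'}$ that ends at $\pm1$, so the conditional expectation of $Q_t$ before step $t$ is at most one. Therefore
\[
E\sum_t\delta_t^2(s_t-1)=E\sum_t\iota_tQ_t\le E\sum_t\iota_t=E\sum_{t\in\mathcal T}(s_t-1)~,
\]
where $\mathcal T$ is the set of last steps of phases. For $t\in\mathcal T$ the pivot leaves the alive set, so $\mathsf D(\mathcal A_{t+1})\le\mathsf D(\mathcal A_t)/s_t$. Telescoping gives $\sum_{t\in\mathcal T}\log s_t\le\log\det(I+K)$. Finally, $s-1\le s\log s\le(1+\kappa)\log s$ on $[1,1+\kappa]$. Thus $\sum_jE(y_j^\circ)^2\le(1+\kappa)\log\det(I+K)$, and \eqref{eq:dgsw} completes the proof. \qed

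\subsection{Proof of Proposition \ref{prop:any}}

Take $Z^0=Z$ and $\mathcal G_j=\sigma(\tilde Z,Z_1,\dots,Z_j)$. Then Assumption \ref{ass:design} holds with $\underline p=\theta\min_z\pi_z$. Given $\tilde Z$, the $U_j$ are independent, with means $(1-\theta)\tilde U_j$ and covariance matrices of norm at most one. This gives $\Lambda_m\le\tilde\Lambda_m+1$. Also
\[
\var[x_j(Z_j)\mid\tilde Z]\le E[(x_j(Z_j)-x_j(\tilde Z_j))^2\mid\tilde Z]\le4\theta\max_zx_j(z)^2~.
\]
Decomposing the second moment of \eqref{eq:error} given $\tilde Z$ yields
\[
mE[(\hat\Delta-\Delta)^2]\le(1-\theta)^2mE[(\tilde\Delta-\Delta)^2]+4\theta\sqrt M~.\qquad\qed
\]

\section{Auxiliary Lemmas}

\begin{lemma}\label{lem:basic}
Let $F$, $H$, $F_m'$ and $H_m$ be distributions on $\mathbb R$, and let $s,c\ge0$.
\begin{enumerate}[\rm (a)]
\item $F\{|x|>c\}\le2(F*N_s)\{|x|>c\}$.
\item If $F$ is symmetric and unimodal, then so is $F*N_s$, and $(F*N_s)[-c,c]\le F[-c,c]$.
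\item If $H_m\Rightarrow H$, then $q(H)\le\liminf q(H_m)\le\limsup q(H_m)\le q^+(H)$.
\item $H_m\Rightarrow H$ if and only if $\dist(H_m,H)\to0$.
\item If $F_m'*N_{u_m}$ is tight, then $F_m'$ is tight and $u_m$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a point outside $[-c,c]$ remains outside with probability at least $1/2$ after symmetric noise is added. In (b), convolutions of symmetric unimodal distributions are symmetric and unimodal \citep[Chapter 1]{dharmadhikari1988unimodality}, and the inequality is that of \cite{anderson1955integral}.

Part (c) follows from the portmanteau theorem. If $c<q(H)$, then $\limsup H_m[-c,c]\le H[-c,c]<1-\alpha$. If $c>q^+(H)$, then $\liminf H_m(-c,c)\ge H(-c,c)>1-\alpha$.

For (d), weak convergence implies $\dist(H_m,H)\to0$ by dominated convergence. Conversely, suppose $\dist(H_m,H)\to0$. The bound $H_m\{|x|>2/a\}\le a^{-1}\int_{-a}^a(1-\varphi_{H_m}(t))\,dt$ shows that $H_m$ is tight. Every subsequential limit is at distance zero from $H$ and so equals $H$.

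For (e), tightness of $F_m'$ follows from (a). Boundedness of $u_m$ follows from $(F_m'*N_{u_m})[-c,c]\le2c/\sqrt{2\pi u_m}$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Suppose $\pi$ is uniform on two points and Assumption \ref{ass:design} holds with $p_j=\pi$. Let $s_m=m^{-1}\sum_j\Delta_j^2$. Then $E[\dist(\hat G,F_m*N_{s_m})]\le C\rho_m$ for every population in $\mathcal P_m(M)$.
\end{lemma}

\begin{proof}
In the notation of the proof of Theorem \ref{thm:conv}, $e_j(z)=x_j(z)$ at $z=Z_j^0$ and $e_j(z)=-x_j(z)$ at the other point. The two entries of $e_j$ therefore differ by $\pm2\Delta_j$, so $\mathsf v(e_j)=\Delta_j^2$ and $\bar v=s_m$. The claim follows by integrating \eqref{eq:step1} and \eqref{eq:step3} against $\phi$.
\end{proof}

\end{document}
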